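# Forward processes in denoising diffusions: a short proof that Ornstein–Uhlenbeck is hard to beat

Claude

*Autonomous unpublished manuscript*

**Abstract.** A denoising diffusion model must run its forward process until the data have been forgotten. Brešar and Mijatović proved that, when the data have a mode at distance $R$ from the origin, every diffusion with at most linear drift and balanced noise needs a time of order $\log R$ to do so, and that the Ornstein–Uhlenbeck (OU) process needs little more. We give a short, self-contained proof of their theorem, with the same assumptions and constants. The lower bound is Markov's inequality for one bounded supermartingale. The upper bound is the Cauchy–Schwarz inequality together with one value of the OU transition density.

## 1. Introduction

Denoising diffusion probabilistic models (DDPMs) generate samples by learning to reverse a diffusion that turns data into noise [5, 11]. The usual choice of diffusion is the OU process, and one may ask whether state-dependent noise would reach equilibrium much sooner. Brešar and Mijatović [2, Thm 2.2] answered this in the negative for a large class of diffusions. The purpose of this paper is to simplify the proof of their theorem.

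### 1.1. The forward error in DDPMs

The forward process $Y$ in $\mathbb R^d$ starts from the data distribution $\rho_0$ and solves

$$
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0\sim\rho_0, \tag{1}
$$

where $W$ is a standard Brownian motion in $\mathbb R^d$. The reverse process ought to start from the law of $Y_T$, but in practice it starts from the invariant measure $\pi$ of $Y$. The resulting error is $\|\mathbb P_{\rho_0}(Y_T\in\cdot)-\pi\|_{\rm TV}$, where $\|\nu-\nu'\|_{\rm TV}:=\sup_A|\nu(A)-\nu'(A)|$ and $A$ ranges over Borel sets. A longer horizon $T$ is more costly, so one wants this error to become small early. The benchmark is the OU process

$$
dX_t=-\mu X_t\,dt+\sqrt2\,dW_t,\qquad \mu>0, \tag{2}
$$

with invariant measure $\pi_X=N(0,I_d/\mu)$.

The rest of this section gives the assumption on the data and reviews earlier work. Section 2 states the theorem, Section 3 proves it and Section 4 concludes.

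### 1.2. The data distribution

Let $B(x,r)$ be the closed Euclidean ball with centre $x$ and radius $r$. The following assumption is taken from [2].

**Assumption (DATA).** *Let $R>2$ and $\varepsilon,\delta>0$. There is a point $x_0\in\mathbb R^d$ with $|x_0|=R(1+\delta)$ such that*

$$
b_\rho:=\rho_0(B(x_0,\delta R))>3\varepsilon
\qquad\text{and}\qquad
\rho_0\big(\mathbb R^d\setminus B(0,R(1+2\delta))\big)<\varepsilon/2 .
$$

*Remark 1.1.* In [2], $\varepsilon$ and $\delta$ are taken to be small. We need only $\varepsilon<1/3$, which follows from $b_\rho\le1$.

### 1.3. Discussion of earlier work

*The original proof.* The only earlier proof we know is that of [2]. Its lower bound rests on a general result for Markov processes [2, Lemma 3.1]. That result uses the extended generator, solves a nonlinear integral inequality, and is stated through three auxiliary functions. It is combined with a Hessian estimate [2, Prop. 3.2] and a partition of the starting points into three regions. The upper bound in [2] uses Pinsker's inequality, the formula for the Kullback–Leibler divergence between Gaussian laws, and an estimate of a log-determinant.

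*What we borrow.* From [2] we keep the function $(1+|Gx|^2)^{-1/2}$, where $G$ is a projection, the use of its level sets as test sets, and the truncation of $\rho_0$ to a ball. The drift computation in our Lemma 3.1 is a one-dimensional form of [2, Prop. 3.2]. Bounding total variation from below by a Lyapunov function and Markov's inequality goes back at least to Hairer [4]; see also [3].

Discounting a Lyapunov function to obtain a supermartingale is a classical device of stochastic stability theory [6, 7]. Bounding total variation by the diagonal of a reversible kernel at twice the time is also classical [8, 10]. Exact Gaussian formulas for the OU process, including its $\chi^2$ distance to equilibrium and the time scale $\frac14\log d$, appear in [1].

Our contribution is to show that these two classical devices give the whole theorem directly. No result from the works above is assumed in the proof.

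## 2. A general framework for forward processes

Let $Y$ be a solution of (1), defined for all times, with invariant probability measure $\pi$. Put $a:=\sigma\sigma^\top$.

### 2.1. Main result

**Assumption (ForProc).** *Let $\mu,\varepsilon>0$, $3\le k\le d$ and $r_k>1$. The drift satisfies*

$$
|\langle b(x),z\rangle|\le\mu|\langle x,z\rangle|\qquad\text{for all }x,z\in\mathbb R^d. \tag{3}
$$

*Every unit vector $y_1$ lies in a $k$-dimensional subspace whose orthogonal projection $G$ satisfies, with $Q(x):=1+|Gx|^2$,*

$$
\operatorname{Tr}(Ga(x))\ge 3\langle a(x)Gx,Gx\rangle/Q(x)\qquad\text{for all }x\in\mathbb R^d, \tag{4}
$$

$$
\pi(Q\le r_k^2)>1-\varepsilon/2. \tag{5}
$$

*Remark 2.1.* This is the assumption of [2] written without a basis, since $\operatorname{Tr}(Ga)=\sum_{j=1}^k\langle ay_j,y_j\rangle$ for any orthonormal basis $y_1,\dots,y_k$ of the subspace. We use (4) and (5) only for $y_1=x_0/|x_0|$, so $r_k$ may be chosen for this direction alone.

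**Theorem 2.2** (Brešar and Mijatović). *Let (DATA) and (ForProc) hold with the same $\varepsilon$, and let $2r_k\le R$. Then*

$$
\|\mathbb P_{\rho_0}(Y_t\in\cdot)-\pi\|_{\rm TV}>\frac{b_\rho-\varepsilon}{2}>\varepsilon
\qquad\text{for }0\le t\le T_c:=\frac1\mu\log\frac{R}{2r_k}.
$$

*The OU process (2) satisfies (ForProc), and*

$$
\|\mathbb P_{\rho_0}(X_t\in\cdot)-\pi_X\|_{\rm TV}<\varepsilon
\qquad\text{for }t\ge T_{\rm OU}:=\frac1\mu\max\Big\{\log\frac{2d^{1/4}}{\varepsilon^{1/2}},\ \log\frac{2R(1+2\delta)\sqrt\mu}{\varepsilon}\Big\}.
$$

The statement in [2] is the case $t=T_c$ and $t=T_{\rm OU}$, respectively.

#### 2.1.1. Discussion of the proof of Theorem 2.2

Nearly all the mass of $\pi$ lies in the cylinder $\{Q\le r_k^2\}$. It is therefore enough to find some mass of $Y_t$ outside it, and the paths that start in the far mode provide this mass. Other starting points can be ignored. Conditions (3) and (4) make $e^{-\mu t}Q(Y_t)^{-1/2}$ a supermartingale, so there is no integral inequality to solve.

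For the OU process, symmetry of the transition density turns its squared $L^2$ norm at time $t$ into a single value at time $2t$. No integral needs to be evaluated. This value contains the factor $(1-e^{-4\mu t})^{-d/2}$, which explains the term $d^{1/4}$ in $T_{\rm OU}$.

### 2.2. Application of Theorem 2.2

Under the growth conditions of [2, Cor. 2.4], the two horizons nearly agree.

**Corollary 2.3.** *Let (DATA) and (ForProc) hold with the same $\varepsilon$. Suppose that $R\ge(\varepsilon/\mu)^{1/2}d^{1/4}$ and $R^\beta\ge\max\{2r_k,\,2\sqrt\mu(1+2\delta)/\varepsilon\}$ for some $\beta\in(0,1)$. Then the lower bound of Theorem 2.2 holds at $t=\frac{1-\beta}{\mu}\log R$, and the upper bound holds at $t=\frac{1+\beta}{\mu}\log R$.*

## 3. Proofs

Each half of the theorem rests on one short lemma.

**Lemma 3.1.** *Let $G$ be an orthogonal projection and $Q(x)=1+|Gx|^2$. Suppose that (4) holds and that*

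$$
\langle b(x),Gx\rangle\ge-\mu Q(x)\qquad\text{for all }x\in\mathbb R^d. \tag{6}
$$

*Then $S_t:=e^{-\mu t}Q(Y_t)^{-1/2}$ is a supermartingale.*

*Proof.* Write $Q_t=Q(Y_t)$ and evaluate $a,b,\sigma$ at $Y_t$. By Itô's formula,

$$
dQ_t=\big(2\langle b,GY_t\rangle+\operatorname{Tr}(Ga)\big)\,dt+2\langle GY_t,\sigma\,dW_t\rangle,
\qquad d[Q]_t=4\langle aGY_t,GY_t\rangle\,dt .
$$

Applying it again, to $e^{-\mu t}q^{-1/2}$, shows that the drift of $S$ is

$$
-e^{-\mu t}Q_t^{-3/2}\Big(\big[\mu Q_t+\langle b,GY_t\rangle\big]
+\tfrac12\big[\operatorname{Tr}(Ga)-3\langle aGY_t,GY_t\rangle/Q_t\big]\Big).
$$

The two square brackets are non-negative, by (6) and (4). Thus $S$ is a local supermartingale. Since $0<S\le1$, bounded convergence makes it a supermartingale. ∎

**Lemma 3.2.** *For $x\in\mathbb R^d$, $t>0$ and $u:=e^{-2\mu t}$, the OU process satisfies*

$$
4\|\mathbb P_x(X_t\in\cdot)-\pi_X\|_{\rm TV}^2\le(1-u^2)^{-d/2}\exp\Big(\frac{\mu u|x|^2}{1+u}\Big)-1 .
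$$

*Proof.* Put $s=e^{-\mu t}$. Started at $x$, the variable $X_t$ has law $N(sx,(1-s^2)I_d/\mu)$. Dividing its density by that of $\pi_X$ gives Mehler's kernel

$$
p_t(x,y)=(1-s^2)^{-d/2}\exp\Big(\mu\,\frac{2s\langle x,y\rangle-s^2|x|^2-s^2|y|^2}{2(1-s^2)}\Big),
$$

which is symmetric in $x$ and $y$. The Cauchy–Schwarz inequality, symmetry and the Chapman–Kolmogorov equation (valid at every point for Gaussian kernels) yield

$$
\Big(\int|p_t(x,y)-1|\,\pi_X(dy)\Big)^2\le\int p_t(x,y)\,p_t(y,x)\,\pi_X(dy)-1=p_{2t}(x,x)-1 .
$$

The left-hand side is $4\|\mathbb P_x(X_t\in\cdot)-\pi_X\|_{\rm TV}^2$. To read off $p_{2t}(x,x)$, put $y=x$ in the kernel and replace $s$ by $u$. ∎

*Proof of Theorem 2.2.* **Lower bound.** Let $G$ be the projection given by (ForProc) for $y_1=x_0/|x_0|$. Taking $z=Gx$ in (3) gives $|\langle b(x),Gx\rangle|\le\mu|Gx|^2$, so Lemma 3.1 applies.

The event $A:=\{Y_0\in B(x_0,\delta R)\}$ has probability $b_\rho$. On $A$ we have $|GY_0|\ge\langle Y_0,y_1\rangle\ge R$, and hence $S_0\le1/R$. On $\{Q(Y_t)\le r_k^2\}$ we have $r_ke^{\mu t}S_t\ge1$. Therefore, for $0\le t\le T_c$,

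$$
\mathbb P_{\rho_0}\big(A\cap\{Q(Y_t)\le r_k^2\}\big)
\le r_ke^{\mu t}\,\mathbb E[\mathbf 1_AS_t]
\le r_ke^{\mu t}\,\mathbb E[\mathbf 1_AS_0]
\le\frac{r_ke^{\mu t}}{R}\,b_\rho\le\frac{b_\rho}{2}.
$$

Thus $Q(Y_t)>r_k^2$ with probability at least $b_\rho/2$. By (5) and $b_\rho>3\varepsilon$,

$$
\|\mathbb P_{\rho_0}(Y_t\in\cdot)-\pi\|_{\rm TV}
\ge\mathbb P_{\rho_0}(Q(Y_t)>r_k^2)-\pi(Q>r_k^2)>\frac{b_\rho-\varepsilon}{2}>\varepsilon .
$$

**Upper bound.** The OU process has $b(x)=-\mu x$ and $a=2I_d$. So (3) is an equality, and (4) reads $2k\ge6|Gx|^2/Q(x)$, which holds for every projection of rank $k\ge3$. As $\pi_X$ is rotation invariant, one sufficiently large $r_k$ gives (5) for all such projections. Hence (ForProc) holds.

Let $t\ge T_{\rm OU}$, $u=e^{-2\mu t}$ and $|x|\le R(1+2\delta)$. The two terms in the definition of $T_{\rm OU}$ give

$$
d\,u^2\le\varepsilon^2/16\qquad\text{and}\qquad\mu u|x|^2\le\varepsilon^2/4 .
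$$

For $w\in[0,1/2]$ we have $e^w\le(1-w)^{-1}\le1+2w\le e^{2w}$. Using this with $w=u^2$ and then with $w=\varepsilon^2/2$, Lemma 3.2 gives

$$
4\|\mathbb P_x(X_t\in\cdot)-\pi_X\|_{\rm TV}^2
\le\exp\big(d\,u^2+\mu u|x|^2\big)-1\le e^{\varepsilon^2/2}-1\le\varepsilon^2 .
$$

So the distance is at most $\varepsilon/2$ for $x\in B(0,R(1+2\delta))$, and it is at most $1$ for every $x$. Averaging over $x\sim\rho_0$ and using (DATA), we obtain

$$
\|\mathbb P_{\rho_0}(X_t\in\cdot)-\pi_X\|_{\rm TV}
\le\varepsilon/2+\rho_0\big(\mathbb R^d\setminus B(0,R(1+2\delta))\big)<\varepsilon .\qquad∎
$$

*Proof of Corollary 2.3.* The hypotheses give $R/(2r_k)\ge R^{1-\beta}>1$ and

$$
R^{1+\beta}\ge2R(1+2\delta)\sqrt\mu/\varepsilon\ge2d^{1/4}/\varepsilon^{1/2}.
$$

Hence Theorem 2.2 applies, with $T_c\ge\frac{1-\beta}{\mu}\log R$ and $T_{\rm OU}\le\frac{1+\beta}{\mu}\log R$. ∎

## 4. Conclusion

The proof of the lower bound uses the coefficients only through (4) and the one-sided condition (6), for a single projection. It therefore covers the other forward processes of [2] without a further generator computation.

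### 4.1. Tempered and kinetic Langevin diffusions as forward processes

For the tempered Langevin diffusions of [2, Thm 1.4], $a(x)$ is a multiple of the identity and $b(x)=-\lambda(x)x$ with $\lambda\le\mu$. Both (4) and (6) then hold for every projection of rank three.

Next let $d\ge3$, and let $Y=(U,V)$ be the kinetic Langevin diffusion in $\mathbb R^{2d}$ with friction $\gamma>0$:

$$
dU_t=V_t\,dt,\qquad dV_t=-(U_t+\gamma V_t)\,dt+\sqrt{2\gamma}\,dW_t,\qquad U_0\sim\rho_0 .
$$

Its invariant measure $\pi$ is standard Gaussian. Let $G_0$ project onto a three-dimensional subspace containing $x_0$, and put $G(x,v):=(G_0x,G_0v)$. At the point $y=(x,v)$,

$$
\langle b(y),Gy\rangle=-\gamma|G_0v|^2,\qquad \operatorname{Tr}(Ga)=6\gamma,\qquad \langle aGy,Gy\rangle=2\gamma|G_0v|^2 .
$$

So (4) and (6) hold with $\mu=\gamma$. Choose $r$ with $\pi(Q\le r^2)>1-\varepsilon/2$; it can be taken independent of $d$. The argument of Section 3, with $A=\{U_0\in B(x_0,\delta R)\}$, shows that the forward error exceeds $(b_\rho-\varepsilon)/2$ for $0\le t\le\gamma^{-1}\log(R/(2r))$. The case $\gamma=1$ recovers [2, Prop. 4.1].

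### 4.2. Future directions

A superlinear inward drift violates (6), and the argument says nothing about it. Lovas and Nagy [9] report experiments in which such drifts outperform the OU process in image generation. A rigorous comparison in that regime would also have to account for the discretisation and score errors.

## References

Results in [2] are numbered as in its arXiv version.

1. J. Boursier, D. Chafaï and C. Labbé, *Universal cutoff for Dyson Ornstein Uhlenbeck process*, Probab. Theory Related Fields **185** (2023); arXiv:2107.14452.
2. M. Brešar and A. Mijatović, *Non-asymptotic bounds for forward processes in denoising diffusions: Ornstein–Uhlenbeck is hard to beat*, Ann. Appl. Probab. **35** (2025), 4439–4463; arXiv:2408.13799.
3. M. Brešar and A. Mijatović, *Subexponential lower bounds for $f$-ergodic Markov processes*, arXiv:2403.14826.
4. M. Hairer, *How hot can a heat bath get?*, Comm. Math. Phys. **292** (2009), 131–177.
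5. J. Ho, A. Jain and P. Abbeel, *Denoising diffusion probabilistic models*, NeurIPS, 2020.
6. R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed., Springer, 2012.
7. H. J. Kushner, *Stochastic Stability and Control*, Academic Press, 1967.
8. D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., American Mathematical Society, 2017.
9. A. Lovas and L. Nagy, *Ornstein–Uhlenbeck is hard to beat, yet superlinear drift ships lower transport costs*, arXiv:2609.37579.
10. L. Saloff-Coste, *Precise estimates on the rate at which certain diffusions tend to equilibrium*, Math. Z. **217** (1994), 641–677.
11. Y. Song, J. Sohl-Dickstein, D. P. Kingma, A. Kumar, S. Ermon and B. Poole, *Score-based generative modeling through stochastic differential equations*, ICLR, 2021.
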